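\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Dec}{\mathrm{Dec}\,}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Coker}{\mathrm{Coker}\,}
\newcommand{\hto}{\rightsquigarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\GCc}{\Gamma\Cc}
\newcommand{\MHD}{\mathbf{MHD}}
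\newcommand{\MHSA}{\mathbf{MH}\mathsf{DGA}_{\mathrm{min}}}

\title[Mixed Hodge diagrams and the Yoneda lemma]
{Mixed Hodge diagrams and the Yoneda lemma:\\
a short proof of the multiplicative Beilinson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Cirici describes the homotopy category of mixed Hodge diagrams of
algebras by means of minimal models and homotopy commutative morphisms. We give a
short proof, which includes the existence of the models. The Yoneda lemma
identifies homotopy classes with morphisms of the localized category, so that no
homotopies are concatenated and no zig-zags are compared. The models come from
Sullivan's construction applied to a single algebra, the homotopy limit of the
diagram. The first argument also proves Cirici's general theorem on cofibrant
models of diagrams.
\end{abstract}

\maketitle

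\section{Introduction}

Morgan \cite{Mo} put mixed Hodge structures on Sullivan's minimal model \cite{Su}
of a smooth complex variety. His input was a mixed Hodge diagram: a filtered
algebra over $\QQ$ and a bifiltered algebra over $\CC$, compared by
quasi-isomorphisms and subject to Deligne's axioms \cite{DeIII}. For complexes in
place of algebras, Beilinson \cite{Be} showed that such diagrams amount, up to
quasi-isomorphism, to complexes of mixed Hodge structures.

The multiplicative counterpart is due to Cirici (\cite{Ci}, Theorem 5.6). It says
that mixed Hodge diagrams form a left Cartan-Eilenberg category in the sense of
\cite{GNPR}, that minimal algebras in mixed Hodge structures are cofibrant minimal
models for it, and that there is an equivalence
$$\pi^h\MHSA\stackrel{\sim}{\lra}\Ho(\MHD).$$
The morphisms on the left are homotopy classes of \textit{ho-morphisms}, that is,
of maps of diagrams commuting up to specified homotopies.

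The proof in \cite{Ci} begins by building the left-hand side. By filling
three-dimensional cubes, it shows that homotopy of ho-morphisms is transitive and
that homotopy classes can be composed. It then assigns a homotopy class to each
zig-zag, and checks by an induction on hammocks that this is well defined. The
minimal models and their lifting property are imported from Cirici-Guill\'en
\cite{CG1}. Later work enhances Beilinson's equivalence to symmetric monoidal
$\infty$-categories \cite{Dr}, \cite{CH}, and obtains models in mixed Hodge
structures by homotopy transfer and bar-cobar duality \cite{Ma1}, \cite{Ma2}. We
know of no second proof of Cirici's theorem itself.

Our proof rests on two observations. The first is that one should fix the source
$M$ and regard homotopy classes of ho-morphisms as a functor $[M,-]^h$ on
\textit{strict} morphisms only. This functor inverts weak equivalences, so it
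descends to the localization by the universal property, and there the Yoneda lemma
shows that $M$ represents it. Transitivity and hammocks are not needed, and the
composition law becomes a consequence. The second is that a ho-morphism from an
algebra in mixed Hodge structures to a diagram $A$ is an ordinary morphism into one
algebra $\widehat A$, with a condition at each end. Minimal models can therefore be
built without constructing any homotopies.

The definitions, and the ideas of Lemmas \ref{lifting} and \ref{factor}, come from
\cite{Ci}; we reprove both lemmas. Descending a functor to a localization is a
familiar way of computing morphisms out of a cofibrant object (compare \cite{GNPR},
Section 2.2). Adjoining the cohomology of a cone as new generators is Sullivan's
method, adapted to Hodge theory in \cite{Mo} and \cite{CG1}. The use of d\'ecalage
follows \cite{Be} and \cite{CG2}, and the twist of the Hodge filtration is
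Carlson's description of extensions \cite{Ca}. The results quoted without proof are
Brown's factorization lemma, Deligne's basic facts on mixed Hodge structures and
d\'ecalage, and the fact that a quasi-isomorphism of Sullivan minimal algebras is
bijective.

One point in the statement needs care. The filtrations in \cite{Ci} are subject to
boundedness conditions which minimal models can violate when $H^1\neq0$ (Remark
\ref{unbounded}). We prove the theorem for a category containing all the diagrams
of \cite{Ci} together with their models. We also prove it with the original
conditions, for those diagrams whose models satisfy them.

Section 2 contains the Yoneda argument, for general diagram categories. Section 3
collects the facts about filtrations. In Section 4 we construct minimal models and
deduce the main result, Theorem \ref{main}.

\section{Localization of Diagram Categories}

In this section we show that a level-wise cofibrant diagram $M$ represents the
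functor $[M,-]^h$ on the localized category.

\subsection{Diagrams and ho-morphisms}
A \textit{category of fibrant objects} \cite{Br} has finite products and two
classes of maps containing the isomorphisms, the weak equivalences and the
fibrations. Weak equivalences satisfy two out of three. Fibrations and trivial
fibrations are stable under composition and pull-back, and maps to the final object
are fibrations. Each diagonal factors as a weak equivalence $\iota:A\to PA$
followed by a fibration $(\delta^0,\delta^1):PA\to A\times A$.

For $f:A\to B$ let $\Pp(f)=A\times_BPB$ be the pull-back of $\delta^0$. Brown's
factorization lemma says that $\pi_1:\Pp(f)\to A$ is a trivial fibration, with
section $(1,\iota f)$, and that $\delta^1\pi_2:\Pp(f)\to B$ is a fibration, which
is trivial if $f$ is a weak equivalence.

\begin{defi}
A \textit{P-category} is a category of fibrant objects in which
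$(P,\iota,\delta^0,\delta^1)$ is functorial and the following conditions hold.
\begin{enumerate}
\item[(P$_1$)] The functor $P$ preserves pull-backs of fibrations.
\item[(P$_2$)] If $v:A\to B$ is a fibration, so is
$\bar v=(\delta^0,Pv,\delta^1):PA\to A\times_BPB\times_BA$.
\item[(P$_3$)] For $k=0,1$ there is a natural map $c^k:PA\to P^2A$ with
$$\delta^k_{PA}c^k=P(\delta^k)c^k=\iota\delta^k,\qquad
\delta^{1-k}_{PA}c^k=P(\delta^{1-k})c^k=1.$$
\end{enumerate}
\end{defi}

One should think of $c^0$ and $c^1$ as the substitutions $t\mapsto lt$ and
$t\mapsto l+t-lt$. The P-categories of \cite{Ci} satisfy these conditions, with
$c^0$ the coproduct and $c^1$ its conjugate by the symmetry.

Let $I$ be a finite category whose objects have a degree $|i|\in\{0,1\}$, raised by
every non-identity arrow. The letter $u:i\to j$ will denote such an arrow. Suppose
given P-categories $\Cc_i$ and functors $u_*:\Cc_i\to\Cc_j$ that preserve weak
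equivalences, fibrations, pull-backs of fibrations, and $P$ with its
transformations. A \textit{diagram} $A$ consists of objects $A_i\in\Cc_i$ and
\textit{comparison maps} $\varphi_u:u_*A_i\to A_j$. We usually omit $u_*$. Diagrams
and strictly commuting families of maps form a category $\GCc$, in which $P$, the
fibrations and the class $\Ww$ of weak equivalences are defined level-wise.

\begin{defi}
A \textit{ho-morphism} $f:A\hto B$ consists of maps $f_i:A_i\to B_i$ and
$f_u:A_i\to PB_j$ with $\delta^0f_u=f_j\varphi_u$ and $\delta^1f_u=\varphi_uf_i$.
A morphism is regarded as a ho-morphism with $f_u=\iota f_j\varphi_u$. For
morphisms $a:A'\to A$ and $b:B\to B'$ put $bfa=(b_if_ia_i,\,P(b_j)f_ua_i)$.

A ho-morphism $h:A\hto PB$ is a \textit{homotopy} from $\delta^0h$ to $\delta^1h$.
The classes of the equivalence relation generated by homotopies form a set
$[A,B]^h$, which is functorial for morphisms. A morphism $a$ is a
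\textit{ho-equivalence} if $[ag]=[1]$ and $[ga]=[1]$ for some ho-morphism $g$.
Composites of ho-equivalences form the class $\Hh$.
\end{defi}

An object of a P-category is \textit{cofibrant} if maps out of it lift along
trivial fibrations. A diagram $M$ is \textit{level-wise cofibrant} if all the
objects $M_i$ and $u_*M_i$ are cofibrant.

\subsection{Lifting and factorization}

\begin{lem}\label{lifting}
If $M$ is level-wise cofibrant, then $[M,-]^h$ sends weak equivalences to
bijections.
\end{lem}
\begin{proof}
By Brown's lemma, a weak equivalence is a section of a trivial fibration followed
by a trivial fibration. So it suffices to treat a trivial fibration $v:A\to B$.
Then $\bar v$ is a trivial fibration too. Indeed, the first projection
$A\times_BPB\times_BA\to A$ is a composite of pull-backs of $v$ and $\delta^0$, and
its composite with $\bar v$ is $\delta^0$.

Every $f:M\hto B$ has the form $vg$: lift $f_i$ along $v_i$ to get $g_i$, and then
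lift $(g_j\varphi_u,f_u,\varphi_ug_i)$ along $\bar v_j$ to get $g_u$. If $h$ is a
homotopy from $vg$ to $vg'$, then by (P$_1$) the triple $(g,h,g')$ is a ho-morphism
into the target of $\bar v$. By what we have just shown, it lifts to a homotopy
from $g$ to $g'$. Thus ho-morphisms and chains of homotopies both lift along $v$.
\end{proof}

The \textit{mapping path} of $f:A\hto B$ is the diagram $R=R(f)$ with vertices
$R_i=\Pp(f_i)$ and comparison maps $\psi_u=(\varphi_u,f_u)\pi_1$. Put $p_i=\pi_1$
and $q_i=\delta^{|i|}\pi_2$. Since $p_j\psi_u=\varphi_up_i$ and
$q_j\psi_u=\varphi_uf_i\pi_1=\varphi_uq_i$, we obtain morphisms
$$A\stackrel{p}{\longleftarrow}R(f)\stackrel{q}{\lra}B,$$
and $p$ is a trivial fibration.

\begin{lem}\label{factor}
There is a ho-morphism $\sigma:A\hto R(f)$ with $p\sigma=1$, $q\sigma=f$ and
$[\sigma p]=[1]$. In particular $p\in\Hh$.
\end{lem}
\begin{proof}
Let $\sigma_i=(1,\iota f_i)$. By (P$_1$) and (P$_3$), the map
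$h_i=(\iota\pi_1,c^0\pi_2):R_i\to PR_i$ is a homotopy from $\sigma_ip_i$ to $1$
with
$$P(p_i)h_i=\iota p_i,\qquad P(\delta^1\pi_2)h_i=\pi_2.$$
Hence $\sigma_u=h_j\psi_u\sigma_i$ is a homotopy from $\sigma_j\varphi_u$ to
$\psi_u\sigma_i$, and the two identities give $p\sigma=1$ and $q\sigma=f$. As
$\psi_u$ factors through $p_i$, we have $\sigma_up_i=h_j\psi_u$ and
$P(\psi_u)h_i=\iota\psi_u$. The square $h_u=c^1h_j\psi_u$ has both $0$-faces equal
to $h_j\psi_u$ and both $1$-faces equal to $\iota\psi_u$. So $(h_i,h_u)$ is a
homotopy from $\sigma p$ to $1$.
\end{proof}

\subsection{The Yoneda argument}
We use the following terms from \cite{GNPR}. Let $\Dd$ be a category with classes
of maps $\Hh$ and $\Ww$, such that $\Hh$ becomes invertible in
$\Ho(\Dd)=\Dd[\Ww^{-1}]$. An object $M$ is \textit{Cartan-Eilenberg cofibrant} if
$\Dd[\Hh^{-1}](M,-)$ inverts $\Ww$. It is \textit{minimal} if, in addition, its
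endomorphisms in $\Ww$ are automorphisms. A \textit{cofibrant model} of $A$ is a map
$M\to A$ of $\Dd[\Hh^{-1}]$, invertible in $\Ho(\Dd)$, with $M$ Cartan-Eilenberg
cofibrant. If every object has one, $(\Dd,\Hh,\Ww)$ is a \textit{left
Cartan-Eilenberg category}.

\begin{teo}\label{yoneda}
Let $\Dd\subset\GCc$ be a full subcategory closed under $P$ and $R$, and let
$\Mm\subset\Dd$ be a full subcategory of level-wise cofibrant diagrams.
\begin{enumerate}[(1)]
\item The ho-equivalences of $\Dd$ are invertible in $\Ho(\Dd)$. For $M\in\Mm$ and
$B\in\Dd$, the rule $[f]\mapsto qp^{-1}$ gives bijections
$$[M,B]^h\cong\Dd[\Hh^{-1}](M,B)\cong\Ho(\Dd)(M,B).$$
Hence $M$ is Cartan-Eilenberg cofibrant, and homotopy classes of ho-morphisms form
a category $\pi^h\Mm$ with a fully faithful functor to $\Ho(\Dd)$.
\item Suppose that every $B\in\Dd$ admits $f:M\hto B$ with $M\in\Mm$ and all $f_i$
weak equivalences. Then $(\Dd,\Hh,\Ww)$ is a left Cartan-Eilenberg category with
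models in $\Mm$, and $\pi^h\Mm\to\Ho(\Dd)$ is an equivalence.
\end{enumerate}
\end{teo}
\begin{proof}
Let $\Ee$ be $\Hh$ or $\Ww$. Both classes contain the maps $p$. Both contain
$\iota:B\to PB$, since $\delta^0\iota=1$ and $c^0$ is a homotopy from
$\iota\delta^0$ to $1$. For any ho-morphism $f$ between objects of $\Dd$, put
$\Phi(f)=qp^{-1}$ in $\Dd[\Ee^{-1}]$. Then
\begin{equation}\label{nat}
\Phi(1)=1,\qquad \Phi(bfa)=b\,\Phi(f)\,a\quad\text{for morphisms $a$, $b$.}
\end{equation}
The first identity holds because for $f=1$ the $\sigma_i$ form a morphism, which is
a section of both $p$ and $q$. The second follows from the morphisms
$a\times1:R(fa)\to R(f)$ and $1\times Pb:R(f)\to R(bf)$. Since
$\delta^0=\iota^{-1}=\delta^1$ in $\Dd[\Ee^{-1}]$, it follows from \eqref{nat} that
$\Phi(f)$ depends only on $[f]$, and then that ho-equivalences are invertible in
$\Dd[\Ee^{-1}]$.

By Lemma \ref{lifting}, the functor $T=[M,-]^h$ descends to $\Ho(\Dd)$, and so also
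to $\Dd[\Hh^{-1}]$. By \eqref{nat}, the map $\Phi:T\to\Dd[\Ee^{-1}](M,-)$ is natural
on $\Dd$, hence on $\Dd[\Ee^{-1}]$. Its inverse is the Yoneda map
$\Psi(\alpha)=T(\alpha)[1_M]$, because
$$\Phi\Psi(\alpha)=\alpha\,\Phi(1_M)=\alpha,\qquad
\Psi\Phi[f]=T(q)T(p)^{-1}[1_M]=T(q)[\sigma]=[f].$$
This proves (1). In (2), the map $q$ is a weak equivalence since $q_i\sigma_i=f_i$.
So $\Phi(f)$ is a cofibrant model of $B$.
\end{proof}

\begin{rmk}
The hypothesis of (2) holds for $\Dd=\GCc$, with $\Mm$ all level-wise cofibrant
diagrams, if the $\Cc_i$ have enough cofibrant objects and the $u_*$ preserve them.
Indeed, choose weak equivalences $f_i:M_i\to B_i$ with $M_i$ cofibrant. Lifting
$\varphi_uf_i$ along $\delta^1\pi_2:\Pp(f_j)\to B_j$ gives both the comparison map
of $M$ and $f_u$.

We have thus recovered Theorems 4.32 and 4.33 of \cite{Ci}. Closure under $P$ and
cofibrancy of $u_*M_i$ are used there without being stated. The latter is needed:
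if $u_*$ is restriction of complexes along $\QQ[x]\to\QQ$, then all comparison maps
between cofibrant vertices are zero.
\end{rmk}

\begin{rmk}\label{unique}
There is no choice in the composition of $\pi^h\Mm$. Let $*$ be any law with
$[1]*[f]=[f]$ and $[bg]*[f]=T(b)([g]*[f])$ for morphisms $b$, such as the one in
\cite{Ci}. Writing $g=q\sigma$ with $p\sigma=1$, we find
$[g]*[f]=T(q)T(p)^{-1}[f]$, which is our law. See also Remark \ref{concat}.
\end{rmk}

\section{Mixed Hodge Diagrams}

We next place mixed Hodge diagrams in the setting of Section 2. All filtrations are
exhaustive, and dga's are commutative, unital and non-negatively graded.

\subsection{Absolute complexes}
The \textit{pieces} of a space with an increasing filtration $D$ are the $D_m$, for
$m\in\ZZ\cup\{\infty\}$. If there is also a decreasing filtration $F$, the pieces
are the $D_m\cap F^r$, with $r\in\ZZ\cup\{-\infty\}$. The infinite indices denote
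the whole space.

Hodge structures, pure or mixed, are rational, and may be directed unions of
finite-dimensional ones. We write $D$ for their weight filtration. By \cite{DeII},
1.2.11 and 2.3.5, mixed Hodge structures form an abelian tensor category, and have a
functorial bigrading $V_\CC=\bigoplus I^{a,b}$ with
$D_m=\bigoplus_{a+b\leq m}I^{a,b}$ and $F^r=\bigoplus_{a\geq r}I^{a,b}$. In
particular each piece is an exact functor of $V$. We call $(V,D)$, $(V_\CC,D)$ and
$(V_\CC,D,F)$ the \textit{components} of $V$.

\begin{lem}\label{linear}
\begin{enumerate}[(1)]
\item A (bi)filtered map out of a component of a mixed Hodge structure lifts along
any (bi)filtered map that is surjective on all pieces.
\item Let $0\to V'\to V\to V''\to0$ be a sequence of filtered $\QQ$-spaces with
bifiltered complexifications, exact on all pieces. If $V'$ and $V''$ are mixed
Hodge structures, so is $V$.
\end{enumerate}
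\end{lem}
\begin{proof}
(1) Over $\CC$, lift on each $I^{a,b}$ separately. Over $\QQ$, take a complex lift
and apply a $\QQ$-linear retraction $\CC\to\QQ$ to the coefficients.

(2) In finite dimension, the five lemma shows that
$F^r\oplus\overline{F^{m+1-r}}\to Gr^D_mV_\CC$ is bijective. In general, choose a
filtered section $\gamma$ over $\QQ$ and a bifiltered section $\gamma'$ over $\CC$.
If $U'\subset V'$ and $U''\subset V''$ are finite-dimensional substructures with
$(\gamma-\gamma')U''_\CC\subset U'_\CC$, then $U'\oplus\gamma U''$ is an extension
of the same kind. These subspaces exhaust $V$.
\end{proof}

Consider a zig-zag $K$ of filtered complexes $K_0\otimes\CC,K_1,\dots,K_s$, with
arrows in either direction, where $K_0$ is defined over $\QQ$ and $K_s$ is
bifiltered. Adapting \cite{Be}, we call $K$ \textit{absolute} if its arrows are
quasi-isomorphisms and $H^*(K_0)$ has a mixed Hodge structure such that the
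cohomology of each piece of each $K_i$ maps isomorphically onto the corresponding
piece of $H^*(K_i)$. Complexes of mixed Hodge structures are absolute.

\begin{lem}\label{extension}
Let $0\to K'\to K\to K''\to0$ be exact on all pieces. If $K'$ and $K''$ are
absolute, so is $K$.
\end{lem}
\begin{proof}
By the five lemma, the arrows of $K$ are quasi-isomorphisms on every $D_m$. The
connecting map $\partial$ is a morphism of mixed Hodge structures. Since pieces are
exact functors, each piece $\alpha$ gives an exact sequence
$$0\lra(\Coker\partial)_\alpha\lra H(K_\alpha)\lra(\Ker\partial)_\alpha\lra0.$$
Comparing with the sequence for the whole complex, we see that $H(K_\alpha)$
injects into $H(K)$. Filter $H(K)$ by the $H(D_mK)$ and the $H(F^rK)$. Then
$H(K_\alpha)\subset H(K)_\alpha$ is an equality, because $H(K)_\alpha$ maps into
$(\Ker\partial)_\alpha$ with kernel $(\Coker\partial)_\alpha$. Now apply Lemma
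\ref{linear}(2).
\end{proof}

\subsection{Filtered algebras}
The pieces of a filtered dga $(A,W)$, or of a bifiltered dga $(A,W,F)$, are taken
with respect to the d\'ecalage $D=\Dec W$, the multiplicative filtration
$$D_mA^n=\{a\in W_{m-n}A^n\,;\ da\in W_{m-n-1}A^{n+1}\}.$$
Let $E^{(m)}(A)$ be the complex $n\mapsto H^n(Gr^W_{m-n}A)$, a row of the $E_1$-term.
For every filtered complex, the natural map $Gr^D_mA\to E^{(m)}(A)$ is a
quasi-isomorphism (\cite{DeII}, 1.3.4).

We use the same path as \cite{Ci}, namely $PA=A\otimes\Omega$ with
$\Omega=\Lambda(t,dt)$ and
$$W_mPA=W_mA[t]\oplus W_{m+1}A[t]\,dt,\qquad F^rPA=F^rA\otimes\Omega.$$
Expanding in powers of $t$ gives $D_mPA=D_mA\otimes\Omega$. Call a morphism a weak
equivalence (resp. a fibration) if it is a quasi-isomorphism (resp. surjective) on
all pieces.

Filtered and bifiltered dga's then form P-categories. Indeed, pieces commute with
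finite limits and with $P$, so Brown's axioms reduce to those for complexes of
vector spaces. Condition (P$_1$) is clear, and (P$_3$) holds with $t\mapsto lt$ and
$t\mapsto l+t-lt$. For (P$_2$), given $(a_0,\beta,a_1)$ in some piece, lift $\beta$
to $\alpha$ and add $(1-t)(a_0-\alpha(0))+t(a_1-\alpha(1))$.

\subsection{The category of mixed Hodge diagrams}
From now on $I=\{0\to1\leftarrow2\to\cdots\leftarrow s\}$. The vertex $A_0$ is a
filtered dga over $\QQ$, the vertex $A_s$ is a bifiltered dga over $\CC$, and the
others are filtered dga's over $\CC$. The functors $u_*$ extend scalars, forget
$F$, or are identities. A diagram is \textit{bounded} if in each degree $W$ is
bounded below and $F$ is finite.

\begin{defi}
The full subcategory $\MHD$ of \textit{mixed Hodge diagrams} consists of those $A$
with $H^0(A_0)=\QQ$ and $H^*(A_0)$ of finite type such that, for all $m$:
\begin{enumerate}
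\item[(MH$_0$)] The comparison maps are quasi-isomorphisms on $E^{(m)}$.
\item[(MH$_1$)] The differential of $Gr^W_mA_s$ is strict for $F$.
\item[(MH$_2$)] Under an isomorphism of complexes
$E^{(m)}(A_0)\otimes\CC\cong E^{(m)}(A_s)$ which agrees in cohomology with the
comparison maps, $F$ makes each term a pure Hodge structure of weight $m$.
\item[(MH$_3$)] The zig-zag $(A,D,F)$ is absolute.
\end{enumerate}
\end{defi}

Definition 5.3 of \cite{Ci} has boundedness in place of (MH$_3$), and leaves the
isomorphism in (MH$_2$) implicit. When the comparison maps are isomorphisms on
$E_1$ they supply it, but, as in \cite{Ci}, only (MH$_0$) is required of them. The
next lemma, a form of Deligne's degeneration theorem (\cite{DeIII}, 8.1.9), shows
that the diagrams of \cite{Ci} are exactly the bounded objects of $\MHD$.

\begin{lem}
A bounded diagram satisfying {\rm(MH$_0$)--(MH$_2$)} satisfies {\rm(MH$_3$)}.
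\end{lem}
\begin{proof}
The complex $F^rGr^D_mA_s=Gr^D_mF^rA_s$ is quasi-isomorphic to $E^{(m)}(F^rA_s)$,
which equals $F^rE^{(m)}(A_s)$ by (MH$_1$). So $Gr^D_mA$ is absolute, by (MH$_0$)
and (MH$_2$). By Lemma \ref{extension}, so is $D_mA/D_{m'}A$ for $m'<m$. In any
finite range of degrees this equals $D_mA$ when $m'\ll0$. Hence $D_mA$ is absolute,
and we pass to the colimit over $m$.
\end{proof}

A ho-morphism of mixed Hodge diagrams induces a morphism of mixed Hodge structures
in cohomology. If this is bijective, it is bijective on all pieces, so all the
$f_i$ are weak equivalences by (MH$_3$). In particular, on $\MHD$ the class $\Ww$
is the class $\Qq$ of level-wise quasi-isomorphisms.

\begin{lem}\label{closed}
The category $\MHD$ and its subcategory of bounded objects are closed under $P$
and $R$.
\end{lem}
\begin{proof}
Let $f:A\hto B$, and let $\Omega_0\subset\Omega$ be the kernel of evaluation at $0$.
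The map $(a,\beta)\mapsto(a,\beta-f_ia)$ identifies $R(f)_i$ with
$A_i\oplus(B_i\otimes\Omega_0)$ as a (bi)filtered complex, so boundedness is
preserved. The complex $Gr^W_m(B_i\otimes\Omega_0)$ is a sum of copies of
$Gr^W_mB_i$ and $Gr^W_{m+1}B_i[-1]$. This gives (MH$_1$) and
$$E^{(m)}(R(f)_i)=E^{(m)}(A_i)\oplus\big(E^{(m)}(B_i)\otimes\Omega_0\big).$$
As $\Omega_0$ is acyclic, the morphism $p:R(f)\to A$ is a quasi-isomorphism on
$E^{(m)}$ and on all pieces. So the isomorphisms for $A$ and $B$ together give
(MH$_2$), and the other conditions pass from $A$ to $R(f)$. The argument for $PB$
is the same, with $\delta^0$ in place of $p$.
\end{proof}

\section{Minimal Models}

It remains to show that minimal algebras in mixed Hodge structures are level-wise
cofibrant, and that there are enough of them.

\subsection{Mixed Hodge algebras}
A dga is \textit{Sullivan minimal} if it is free on a well-ordered set of generators
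of positive degree, and the differential of each generator is a decomposable
polynomial in earlier ones.

\begin{defi}
A \textit{mixed Hodge dga} is a dga $M$ in the category of mixed Hodge structures.
We view it as a diagram with identity comparison maps and $W_mM^n=D_{m+n}M^n$. It
is called \textit{minimal} if its underlying dga is Sullivan minimal. The minimal
ones with cohomology of finite type form the category $\MHSA$.
\end{defi}

Here $\Dec W=D$, the differential of $Gr^WM$ is zero, and $E^{(m)}(M)=Gr^D_mM$. So
$\MHSA$ is a full subcategory of $\MHD$. Since $D_{m+n}A^n\subset W_mA^n$ in every
filtered dga $A$, a morphism of dga's $M\to A$ preserves $W$ if and only if it
preserves $D$. We may therefore work with $D$ alone.

\begin{prop}\label{cofibrant}
Every minimal mixed Hodge dga $M$ is level-wise cofibrant.
\end{prop}
\begin{proof}
Let $n\geq1$, and let $N\subset M$ be a mixed Hodge sub-dga which contains $M^{<n}$
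and is generated in degrees $\leq n$. Put $U=\{x\in M^n;\,dx\in N\}$ and $V=U/N^n$,
and let $N'$ be the image of $N\otimes\Lambda U\to M$. By induction over the
generators, the sequence $N\subset N'\subset N''\subset\cdots$ exhausts $M^n$.
Starting from $\QQ$ and letting $n$ grow, we exhaust $M$. So it suffices to extend
lifts from $N$ to $N'$.

Work in one of the three components. By Lemma \ref{linear}(1), there is a
(bi)filtered section $\gamma:V\to U$. As $M$ is free and $N^n$ contains the
decomposables of degree $n$, we have $N'=N\otimes\Lambda(\gamma V)$ as an algebra.
An algebra map out of $N'$ that preserves the filtrations on $N$ and on $\gamma V$
preserves them on $U$. It then preserves them on $N'$, since
$N\otimes\Lambda U\to N'$ is a surjection of mixed Hodge structures.

Now let $v:A\to B$ be a trivial fibration, let $f:N'\to B$, and let $g:N\to A$ lift
$f|_N$. The map
$$(d,v):A^n\lra\{(z,b)\in A^{n+1}\times B^n\,;\ dz=0,\ vz=db\}$$
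is surjective on each piece, because there $v$ is onto with acyclic kernel. Lifting
$(gd\gamma,f\gamma)$ along it, by Lemma \ref{linear}(1), defines $g$ on $\gamma V$.
\end{proof}

\subsection{Existence of models}
Let $A\in\MHD$. Extend scalars at the vertex $0$, forget $F$ at the vertex $s$, and
form the filtered dga
$$\widehat A=\Big\{(a_i,\beta_u)\in\prod_iA_i\times\prod_{u:i\to j}PA_j\ ;\
\beta_u(0)=a_j,\ \beta_u(1)=\varphi_ua_i\Big\},$$
with projections $e_i$ to the vertices. Up to reversing paths, it is the iterated
fibre product of the $\Pp(\varphi_u)$ along the zig-zag. Each of these maps to both
its ends by trivial fibrations, so each $e_i$ is a trivial fibration. Taking
$\beta_u=(1-t)a_j+t\varphi_ua_i$ shows that $(e_0,e_s)$ is surjective on all
pieces.

By definition, a ho-morphism from a mixed Hodge dga $N$ to $A$ is the same as
\begin{center}
\textit{a filtered morphism $f:N_\CC\to\widehat A$ such that $f_0=e_0f$ is rational
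and $f_s=e_sf$ preserves $F$.}
\end{center}

\begin{prop}\label{existence}
For every $A\in\MHD$ there are $M\in\MHSA$ and $f:M\hto A$ such that all the $f_i$
are quasi-isomorphisms.
\end{prop}
\begin{proof}
Given $(N,f)$ as above, let $\widehat C$ be the cone of $f$. Thus
$\widehat C^n=N_\CC^{n+1}\oplus\widehat A^n$, with the direct sum filtration and
$d(x,a)=(dx,fx-da)$. Define the cones $C_0$ of $f_0$ and $C_s$ of $f_s$ likewise.
By Lemma \ref{extension}, the zig-zag
$$C_0\otimes\CC\longleftarrow\widehat C\lra C_s$$
is absolute.

Call $(N,f)$ an \textit{$n$-stage} if $N$ is minimal and generated in degrees
$\leq n$, and $H^{<n}(C_0)=0$. The algebra $\QQ$ is a $1$-stage. We will embed any
$n$-stage in another one, in whose cone $V=H^n(C_0)$ maps to zero. Doing this
countably often and taking the union gives an $(n+1)$-stage. The union over all $n$
is the required $M$, for then $f_0$, hence $f$, hence every $e_if$, is a
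quasi-isomorphism.

\textit{Choice of cocycles.} All lifts below exist by Lemma \ref{linear}(1). Since
the cones form an absolute zig-zag, $V$ is a mixed Hodge structure, and we can
choose representing cocycles by a filtered and a bifiltered map
$$(\xi,a_0):V\to Z^nC_0,\qquad(\xi',a_s):V_\CC\to Z^nC_s.$$
On each piece, $\widehat C\to C_0\otimes\CC$ is a surjective quasi-isomorphism, so
it is surjective on cocycles. Lift $(\xi,a_0)$ to $(\xi,a):V_\CC\to Z^n\widehat C$.
The maps $(\xi,e_sa)$ and $(\xi',a_s)$ represent the same classes, and the
differential of $C_s$ is strict for $D$. Hence
$$(\xi-\xi',\ e_sa-a_s)=d(k,b)=(dk,\ f_sk-db)$$
for some maps $k:V_\CC\to N_\CC^n$ and $b:V_\CC\to A_s^{n-1}$ that preserve $D$.
Lift $(0,b)$ along $(e_0,e_s)$ to $\hat b$, and replace $a$ by $a+d\hat b$. We now
have
\begin{equation}\label{cocycles}
da=f\xi,\qquad e_0a=a_0,\qquad\xi-dk=\xi',\qquad e_sa-f_sk=a_s.
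\end{equation}

\textit{The extension.} Let $N'=N\otimes\Lambda V$, with $V$ in degree $n$ and the
tensor product filtration $D$. Put $dv=\xi(v)$ and $f(v)=a(v)$ for $v\in V$. Let
$\theta$ be the automorphism of the $N_\CC$-algebra $N'_\CC$ given by
$\theta v=v-k(v)$. Define $F$ on $N'_\CC$ as the image under $\theta$ of the tensor
product filtration.

The maps $\theta^{\pm1}$ preserve $D$ and the subspaces
$N_\CC\otimes\Lambda^{\leq r}V_\CC$, and induce the identity on the successive
quotients. So each degree of $N'$ is a mixed Hodge structure, by Lemma
\ref{linear}(2). By \eqref{cocycles}, the map $f$ commutes with $d$, the map $e_0f$
is rational, and
$$d(\theta v)=\xi'(v),\qquad e_sf(\theta v)=a_s(v).$$
Thus $d$ and $e_sf$ preserve $F$. So $N'$ is a mixed Hodge dga with a ho-morphism
to $A$.

Since $N$ is generated in degrees $\leq n$, the space $\xi(V)\subset N^{n+1}$ is
decomposable, and $N'$ is minimal. The quotient $C_0'/C_0$ of the cones vanishes
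below degree $n-1$, and equals $V$ in that degree. The connecting map
$V\to H^n(C_0)$ is the identity. Therefore $H^{<n}(C_0')=0$, and
$H^n(C_0)\to H^n(C_0')$ is zero.
\end{proof}

\subsection{The main theorem}
Let $\MHD^b$ consist of the bounded mixed Hodge diagrams for which $M$ in
Proposition \ref{existence} can be chosen bounded. It contains every bounded
diagram whose Sullivan model has finite type, in particular those with $H^1=0$.

\begin{teo}[\cite{Ci}, Theorem 5.6]\label{main}
With the classes $\Hh$ and $\Qq$, mixed Hodge diagrams form a left Cartan-Eilenberg
category, having the objects of $\MHSA$ as cofibrant minimal models. The functor
$$\pi^h\MHSA\lra\Ho(\MHD)=\MHD[\Qq^{-1}]$$
induced by the inclusion is an equivalence. The same holds for $\MHD^b$ and the
bounded objects of $\MHSA$.
\end{teo}
\begin{proof}
Lemma \ref{closed} and Propositions \ref{cofibrant} and \ref{existence} are the
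hypotheses of Theorem \ref{yoneda}. The category $\MHD^b$ is also closed under $P$
and $R$, since models lift along $\delta^0$ and $p$ by Lemma \ref{lifting}. For
minimality, a quasi-isomorphism of Sullivan minimal dga's is bijective (\cite{BG},
Proposition 7.6), and a bijective morphism of mixed Hodge structures is an
isomorphism.
\end{proof}

\begin{rmk}\label{concat}
One can check directly that composition in $\pi^h\MHSA$ is given by concatenation of
homotopies. In \cite{Ci}, the composite of $f:M\hto N$ and $g:N\hto B$ is
$g*f=(g_if_i,L_u(l,l))$, where $L_u:M_i\to P^2B_j$ is any square with
$L_u(x,0)=g_jf_u(x)$ and $L_u(1,y)=g_u(y)f_i$. The maps $\sigma_if_i$ and the
homotopies $l\mapsto(f_u(l),L_u(l,lt))$ form a ho-morphism $w:M\hto R(g)$ with
$pw=f$ and $qw=g*f$. By \eqref{nat}, $\Phi(g*f)=qp^{-1}\Phi(f)=\Phi(g)\Phi(f)$. In
particular, concatenation is well defined and associative on homotopy classes.
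\end{rmk}

\begin{rmk}\label{unbounded}
Theorem \ref{yoneda}(1) also applies to the category of all bounded mixed Hodge
diagrams. There too the bounded objects of $\MHSA$ are cofibrant and minimal, and
the functor to the homotopy category is fully faithful. But it is not essentially
surjective. Take $A=H^*(\mathbb{P}^1-\{0,1,\infty\})$ with zero differential. In any
minimal model, $M^1$ is the cofree conilpotent Lie coalgebra on
$H^1=\QQ(-1)^2$. It has a non-zero subquotient of type $(r,r)$ for every $r\geq1$,
so $F$ is not finite on $M^1$. One must therefore either admit unbounded diagrams
or restrict to those with bounded models. Theorem \ref{main} covers both choices.
\end{rmk}

\end{document}
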